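\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cub}{\mathrm{cub}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Cubical and categorical cohomology: a short proof]{A short proof that the cubical and categorical cohomology of a higher-rank graph agree}
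\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillaspy and Wu proved that the cubical and categorical \mbox{(co-)}homology groups of a higher-rank graph are isomorphic, in every degree and for every coefficient module. We give a short elementary proof. Up to terms that shorten paths, their cubical resolution is a direct sum of chain complexes of simplices, so it is exact by induction on length. We also recover their explicit natural chain maps, with a brief verification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher-rank graphs, or $k$-graphs, were introduced by Kumjian and Pask \cite{KP} as a combinatorial source of $C^*$-algebras. A $k$-graph is a category whose morphisms are paths made of edges of $k$ colors, where the colors along a path can be put in any prescribed order in exactly one way. From rank $2$ onward, a $2$-cocycle can be used to deform the associated algebra, and the twisted algebras that arise include the noncommutative tori \cite{KPS1}. Much of the interest in the cohomology of $k$-graphs comes from this construction.

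Kumjian, Pask, and Sims studied two cohomology theories for a $k$-graph $\Lambda$. The cubical theory \cite{KPS1} is built on paths with no repeated color, and the categorical theory \cite{KPS2} on arbitrary composable tuples. They showed in \cite{KPS2} that the two agree in degrees at most $2$ for constant coefficients, and asked about higher degrees. Gillaspy and Wu \cite{GW} settled the question by proving that
\[
H_n^{\cub}(\Lambda,\cN)\cong H_n(\Lambda,\cN)
\quad\text{and}\quad
H^n_{\cub}(\Lambda,\cM)\cong H^n(\Lambda,\cM)
\]
for all $n$, all left $\Lambda$-modules $\cN$ and all right $\Lambda$-modules $\cM$.

The earlier proofs known to us are the two in \cite{GW}. Both use a complex of free $\Lambda$-modules with one generator for each cube, and the difficulty is to show that this complex is exact. The first proof attaches an auxiliary $k$-graph to each vertex, contracts its topological realization in the sense of \cite{KKQS}, and invokes the comparison of cubical with singular homology from \cite[Theorem~6.3]{KPS1}. The second writes down maps to and from the bar resolution, and shows that they are chain maps by a long calculation with rectangles and their faces. More recently, Mundey and Sims \cite{MS} expressed the categorical homology of a Zappa--Sz\'ep product through a double complex, and suggested this as an iterative way to compute the homology of $k$-graphs.

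In this paper we observe that exactness is nearly immediate once the complex is suitably labeled. A basis element is a cube $\eta$ together with a path $\mu$ that can be composed with it. We record instead the product $\lambda=\eta\mu$ and the set $I$ of colors of $\eta$. By unique factorization nothing is lost, and $I$ can be \emph{any} set of colors occurring in $\lambda$. Half of the terms of the differential shorten $\lambda$. The other half leave $\lambda$ alone and form the boundary of the simplex $I$. Since a simplex is acyclic, the longest paths in a cycle can always be removed by subtracting a boundary. This argument needs no topological realization, no auxiliary $k$-graphs and no explicit comparison maps.

The complex itself, and the deduction of the theorem from its exactness, are due to Gillaspy and Wu; we reprove what we need, so that no result of \cite{GW} is assumed. Sorting basis elements by their product is a familiar device for Koszul-type complexes of monoids, where the differential preserves the product; see Albenque and Nadeau \cite{AN} and Josuat-Verg\`es and Nadeau \cite[Section~4]{JN}. Related resolutions of $\Z$, with inductive proofs of exactness, were given for Artin, Gaussian and partially commutative monoids by Squier \cite{Sq}, Dehornoy and Lafont \cite{DL}, and Polyakova \cite{Po}. What we add is the observation that the sorting device applies to the leading part of the cubical differential of any $k$-graph.

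Sections~\ref{sec:prelim} and~\ref{sec:cubical} fix the definitions. The proof occupies Section~\ref{sec:resolution}, where the key step is Proposition~\ref{prop:exact}, and is concluded in Section~\ref{sec:main}. Section~\ref{sec:maps} is a supplement on which the main theorem does not depend. It recovers the additional information supplied by the second proof in \cite{GW}, namely explicit natural chain maps in both directions. The long calculation is avoided by recognizing the harder of the two maps as the one that a standard recursion produces from a contracting homotopy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-rank graphs}

Let $\N=\{0,1,2,\dots\}$, let $e_1,\dots,e_k$ be the standard generators of $\N^k$, and put $e_I=\sum_{i\in I}e_i$ for $I\subseteq\{1,\dots,k\}$. We order $\N^k$ coordinatewise.

\begin{defn}[\cite{KP}]
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d\colon\Lambda\to\N^k$ such that, for each morphism $\lambda$ and each $m\in\N^k$ with $m\le d(\lambda)$, there is exactly one factorization $\lambda=\mu\nu$ with $d(\mu)=m$.
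\end{defn}

Fix a $k$-graph $\Lambda$; no further hypotheses on it will be needed. Its morphisms are called \emph{paths}, and $\lambda\mu$ is defined when the source $s(\lambda)$ equals the range $r(\mu)$. Its objects are called \emph{vertices} and are identified with the identity morphisms, which by unique factorization are exactly the paths of degree $0$. We write $d(\lambda)=(d_1(\lambda),\dots,d_k(\lambda))$, and define the \emph{length} and the set of \emph{colors} of $\lambda$ by
\[
|\lambda|=d_1(\lambda)+\dots+d_k(\lambda),\qquad C(\lambda)=\{i: d_i(\lambda)>0\}.
\]
If $\lambda=\mu\nu$ with $d(\mu)=m$, we write $T^m\lambda=\nu$. In particular $T_i:=T^{e_i}$ deletes an initial edge of color $i$. Unique factorization gives
\begin{equation}\label{eq:T}
T^{m'}T^m\lambda=T^{m+m'}\lambda,\qquad T^m(\lambda\mu)=(T^m\lambda)\mu
\qquad\text{if } m+m'\le d(\lambda).
\end{equation}

\subsection{Modules and resolutions}

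A \emph{right $\Lambda$-module} $\cM$ is a contravariant functor from $\Lambda$ to abelian groups, and a \emph{left $\Lambda$-module} $\cN$ is a covariant one. The actions are written $x\cdot\lambda$ and $\lambda\cdot a$, for $x\in\cM(r(\lambda))$ and $a\in\cN(s(\lambda))$. Module maps are natural transformations, and exactness is tested at each vertex. The group $\cM\otimes_\Lambda\cN$ is the quotient of $\bigoplus_v\cM(v)\otimes\cN(v)$ by the relations $(x\cdot\lambda)\otimes a=x\otimes(\lambda\cdot a)$. The constant right module with value $\Z$ is denoted by $\Z^\Lambda$.

A right module $\cF$ is \emph{free} on a family of elements $b\in\cF(v_b)$ if the elements $b\cdot\mu$ with $r(\mu)=v_b$ and $s(\mu)=v$ form a $\Z$-basis of $\cF(v)$, for every $v$. In that case
\begin{equation}\label{eq:free}
\Hom_\Lambda(\cF,\cM)\cong\prod_b\cM(v_b),\qquad
\cF\otimes_\Lambda\cN\cong\bigoplus_b\cN(v_b),
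\end{equation}
through $f\mapsto(f(b))_b$ and $(b\cdot\mu)\otimes a\mapsto(b,\mu\cdot a)$. Here and below, $(b,a)$ denotes the element $a$ of the summand indexed by $b$.

By a \emph{free resolution} we mean an exact complex of right modules
\[
\cdots\xrightarrow{\partial}\cF_1\xrightarrow{\partial}\cF_0\xrightarrow{\partial}\cF_{-1}=\Z^\Lambda\to0
\]
in which $\cF_n$ is free for $n\ge0$. The term of degree $-1$ is always discarded before $\Hom_\Lambda(-,\cM)$ or $-\otimes_\Lambda\cN$ is applied. We recall the usual comparison theorem (cf.~\cite[Theorem~III.6.1]{Mac}).

\begin{lemma}\label{lem:comparison}
Let $\cF_*$ and $\cG_*$ be free resolutions. There are chain maps $\cF_*\to\cG_*$ and $\cG_*\to\cF_*$ that are the identity in degree $-1$. Any such pair of maps restricts to mutually inverse homotopy equivalences between the parts of degree $\ge0$.
\end{lemma}

\begin{proof}
Define $f\colon\cF_*\to\cG_*$ on free generators $b$, by induction on the degree, by choosing $f(b)$ with boundary equal to the cycle $f(\partial b)$. Given a second such map $g$, define a homotopy $t$ from $g$ to $f$ by setting $t=0$ in degree $-1$ and choosing $t(b)$ with boundary equal to the cycle $(f-g-t\partial)(b)$. This holds for any two free resolutions, so the two composites of a pair as in the statement are homotopic to the identity maps.
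\end{proof}

\subsection{Categorical (co-)homology}

We use the bar resolution $\cP_*$, as in \cite{GK}. For $n\ge0$, the group $\cP_n(v)$ is free abelian on the composable tuples $(\lambda_1,\dots,\lambda_{n+1})$ with $s(\lambda_{n+1})=v$, and $\Lambda$ acts by right multiplication on the last entry. We put $\cP_{-1}=\Z^\Lambda$, regard $1\in\cP_{-1}(v)$ as the empty tuple, and set
\[
\partial(\lambda_1,\dots,\lambda_{n+1})=(\lambda_2,\dots,\lambda_{n+1})+\sum_{l=1}^n(-1)^l(\lambda_1,\dots,\lambda_l\lambda_{l+1},\dots,\lambda_{n+1}).
\]
For $n\ge0$ the module $\cP_n$ is free on the tuples whose last entry is a vertex. The group homomorphisms
\begin{equation}\label{eq:theta}
\theta\colon\cP_{n-1}(v)\to\cP_n(v),\qquad
\theta(\lambda_1,\dots,\lambda_n)=(-1)^n(\lambda_1,\dots,\lambda_n,v),
\end{equation}
satisfy $\partial\theta+\theta\partial=\id$, so $\cP_*$ is a free resolution.

\begin{defn}
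The \emph{categorical homology} $H_*(\Lambda,\cN)$ is the homology of $C_*(\Lambda,\cN)=\cP_*\otimes_\Lambda\cN$. The \emph{categorical cohomology} $H^*(\Lambda,\cM)$ is the cohomology of $C^*(\Lambda,\cM)=\Hom_\Lambda(\cP_*,\cM)$.
\end{defn}

By \eqref{eq:free}, $C_n(\Lambda,\cN)=\bigoplus\cN(s(\lambda_n))$ and $C^n(\Lambda,\cM)=\prod\cM(s(\lambda_n))$, both indexed by the composable tuples $(\lambda_1,\dots,\lambda_n)$. For $n=0$ the index set is the set of vertices.

\section{Cubical chains and cochains}\label{sec:cubical}

An \emph{$n$-cube} is a path $\eta$ of degree $e_I$, where $I=\{i_1<\dots<i_n\}$. Let $Q_n$ be the set of $n$-cubes. For $1\le j\le n$, the faces $F_j^0\eta,F_j^1\eta\in Q_{n-1}$ and the edge $S_j\eta$ are determined by
\[
\eta=(F_j^0\eta)(S_j\eta),\qquad d(S_j\eta)=e_{i_j},\qquad F_j^1\eta=T_{i_j}\eta.
\]
The following definition comes from \cite{KPS1} for constant coefficients and from \cite[Section~3]{GW} in general.

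\begin{defn}\label{def:cubical}
The \emph{cubical homology} $H_*^{\cub}(\Lambda,\cN)$ and \emph{cubical cohomology} $H^*_{\cub}(\Lambda,\cM)$ are those of the complexes
\[
C_n^{\cub}(\Lambda,\cN)=\bigoplus_{\eta\in Q_n}\cN(s(\eta)),\qquad
C^n_{\cub}(\Lambda,\cM)=\prod_{\eta\in Q_n}\cM(s(\eta))\qquad(n\ge0),
\]
whose differentials are given, for $\eta\in Q_n$, by
\begin{align*}
\partial(\eta,a)&=\sum_{j=1}^n(-1)^j\big((F_j^0\eta,\,S_j\eta\cdot a)-(F_j^1\eta,\,a)\big),\\
(\delta f)(\eta)&=\sum_{j=1}^n(-1)^j\big(f(F_j^0\eta)\cdot S_j\eta-f(F_j^1\eta)\big).
\end{align*}
\end{defn}

\section{The cubical resolution and its exactness}\label{sec:resolution}

We now describe the complex of \cite[Section~4]{GW} in terms of paths and sets of colors.

\begin{constr}
For $n\ge0$ and a vertex $v$, let $\cK_n(v)$ be the free abelian group on the symbols
\[
[\lambda,I],\qquad s(\lambda)=v,\quad I\subseteq C(\lambda),\quad |I|=n.
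\]
The rule $[\lambda,I]\cdot\mu=[\lambda\mu,I]$ makes $\cK_n$ a right module. Put $\cK_{-1}=\Z^\Lambda$ and $\partial[\lambda,\varnothing]=1$. For $I=\{i_1<\dots<i_n\}$ with $n\ge1$, put
\begin{equation}\label{eq:boundary}
\partial[\lambda,I]=\sum_{j=1}^n(-1)^j\big([\lambda,I\setminus\{i_j\}]-[T_{i_j}\lambda,I\setminus\{i_j\}]\big).
\end{equation}
For a cube $\eta$ we abbreviate $[\eta,C(\eta)]$ to $[\eta]$.
\end{constr}

\begin{prop}\label{prop:free}
$\cK_*$ is a complex of right modules, and for $n\ge0$ the module $\cK_n$ is free on the elements $[\eta]$, $\eta\in Q_n$. There are isomorphisms of complexes
\[
\cK_*\otimes_\Lambda\cN\cong C_*^{\cub}(\Lambda,\cN),\qquad
\Hom_\Lambda(\cK_*,\cM)\cong C^*_{\cub}(\Lambda,\cM).
\]
\end{prop}

\begin{proof}
By \eqref{eq:T}, $\partial$ is a module map. Clearly $\partial^2[\lambda,I]=0$ if $|I|\le1$. For larger $I$, the two orders of removing colors $i\ne i'$ from $I$ give the same four symbols, since $T_iT_{i'}\lambda=T_{i'}T_i\lambda$, and give them with opposite signs. Thus $\partial^2=0$.

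The equation $[\lambda,I]=[\eta]\cdot\mu$ says that $\lambda=\eta\mu$ with $d(\eta)=e_I$. It has exactly one solution, because $I\subseteq C(\lambda)$ means $e_I\le d(\lambda)$. This proves freeness. On the free generators of positive degree, \eqref{eq:boundary} reads
\begin{equation}\label{eq:oncubes}
\partial[\eta]=\sum_{j=1}^n(-1)^j\big([F_j^0\eta]\cdot S_j\eta-[F_j^1\eta]\big),
\end{equation}
and \eqref{eq:free} turns this into the two formulas of Definition~\ref{def:cubical}.
\end{proof}

\begin{prop}\label{prop:exact}
The complex $\cK_*$ is exact.
\end{prop}

\begin{proof}
Fix a vertex $v$. Exactness in degree $-1$ holds because $\partial[v,\varnothing]=1$. For each path $\lambda$ with source $v$, let $\Delta_\lambda$ be the span of the symbols $[\lambda,I]$, $I\subseteq C(\lambda)$, with the differential
\[
\partial'[\lambda,I]=\sum_{j=1}^{|I|}(-1)^j[\lambda,I\setminus\{i_j\}].
\]
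Up to a sign and a shift of degree, this is the augmented chain complex of the simplex with vertex set $C(\lambda)$. If $|\lambda|>0$, that simplex is nonempty, so $\Delta_\lambda$ is exact. (With $q=\min C(\lambda)$, a contraction sends $[\lambda,I]$ to $-[\lambda,I\cup\{q\}]$ if $q\notin I$, and to $0$ otherwise.) By \eqref{eq:boundary}, in positive degrees $\partial-\partial'$ lowers the length of paths.

Let $z\in\cK_n(v)$ be a cycle, where $n\ge0$. Write it as a finite sum $z=\sum_{|\lambda|\le p}z_\lambda$ with $z_\lambda\in\Delta_\lambda$. We show by induction on $p$ that $z$ is a boundary. If $p=0$, then $z$ is a multiple of $[v,\varnothing]$, and $\partial z=0$ forces $z=0$.

Let $p>0$. For each $\lambda$ of length $p$ in the sum we have $\partial'z_\lambda=0$: this is trivial if $n=0$, and if $n>0$ then $\partial'z_\lambda$ is the $\Delta_\lambda$-component of $\partial z$. Hence $z_\lambda=\partial'y_\lambda$ for some $y_\lambda\in\Delta_\lambda$ of degree $n+1$. The cycle $z-\partial\sum_{|\lambda|=p}y_\lambda$ involves only paths of length less than $p$. By induction it is a boundary, and therefore so is $z$.
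\end{proof}

\section{The main result and a consequence}\label{sec:main}

\begin{thm}[Gillaspy--Wu]\label{thm:main}
Let $\Lambda$ be a $k$-graph, $\cN$ a left $\Lambda$-module and $\cM$ a right $\Lambda$-module. Then, for all $n$,
\[
H_n^{\cub}(\Lambda,\cN)\cong H_n(\Lambda,\cN)
\quad\text{and}\quad
H^n_{\cub}(\Lambda,\cM)\cong H^n(\Lambda,\cM).
\]
\end{thm}

\begin{proof}
By Propositions~\ref{prop:free} and~\ref{prop:exact}, $\cK_*$ is a free resolution. By Lemma~\ref{lem:comparison}, its part of degree $\ge0$ is homotopy equivalent to that of $\cP_*$. The additive functors $-\otimes_\Lambda\cN$ and $\Hom_\Lambda(-,\cM)$ preserve homotopy equivalences. They take $\cP_*$ to the categorical complexes and, by Proposition~\ref{prop:free}, $\cK_*$ to the cubical ones.
\end{proof}

\begin{cor}[\cite{GW}]
For $n>k$, the groups $H_n(\Lambda,\cN)$ and $H^n(\Lambda,\cM)$ vanish.
\end{cor}

\begin{proof}
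The set $Q_n$ is empty for $n>k$.
\end{proof}

\section{Explicit chain maps}\label{sec:maps}

The proof of Theorem~\ref{thm:main} is complete. To transport particular cocycles, however, one wants formulas for the comparison maps. The maps $\triangledown\colon\cK_*\to\cP_*$ and $\Box\colon\cP_*\to\cK_*$ below are those of \cite[Section~7]{GW}; both are the identity in degree $-1$. Our proof that $\Box$ is a chain map is different from the one given there. The other verifications in this section are condensed from that source.

\subsection{From cubes to tuples}

Let $\eta$ be a cube with colors $i_1<\dots<i_n$, and let $\sigma$ lie in the symmetric group $\Sigma_n$. There is a unique factorization $\eta=\eta_1^\sigma\cdots\eta_n^\sigma$ in which $\eta_l^\sigma$ is an edge of color $i_{\sigma(l)}$. Define the module map $\triangledown$ on free generators by
\[
\triangledown[\eta]=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\,(\eta_1^\sigma,\dots,\eta_n^\sigma,s(\eta)).
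\]

\begin{prop}\label{prop:triangle}
$\triangledown$ is a chain map.
\end{prop}

\begin{proof}
Degree $0$ is clear, so let $n\ge1$ and expand $\partial\triangledown[\eta]$. The terms that multiply $\eta_l^\sigma$ with $\eta_{l+1}^\sigma$ cancel in pairs, on exchanging $\sigma(l)$ and $\sigma(l+1)$. If $\sigma(1)=j$, the first position takes part in $j-1$ inversions, so the terms that drop $\eta_1^\sigma$ sum over these $\sigma$ to $(-1)^{j-1}\triangledown[F_j^1\eta]$. If $\sigma(n)=j$, the last position takes part in $n-j$ inversions, so the terms that multiply $\eta_n^\sigma$ with $s(\eta)$ sum over these $\sigma$ to $(-1)^n(-1)^{n-j}\triangledown[F_j^0\eta]\cdot S_j\eta$. By \eqref{eq:oncubes}, the total is $\triangledown\partial[\eta]$.
\end{proof}

\subsection{From tuples to cubes}

We start with an explicit contraction of $\cK_*(v)$. Delete the edges of a path $\lambda$ one at a time from the left, always taking the largest available color. The edges of color $i$ are then deleted from the paths $T^m\lambda$ with $m$ in
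\[
A_i(\lambda)=\Big\{te_i+\sum_{j>i}d_j(\lambda)e_j \;:\; t\in\N,\ t<d_i(\lambda)\Big\}.
\]
With the convention $\max\varnothing=0$, define group homomorphisms $h\colon\cK_n(v)\to\cK_{n+1}(v)$ by $h(1)=[v,\varnothing]$ and
\[
h[\lambda,I]=(-1)^{|I|+1}\sum_{\max I<i\le k}\ \sum_{m\in A_i(\lambda)}[T^m\lambda,I\cup\{i\}].
\]

\begin{lemma}\label{lem:h}
$\partial h+h\partial=\id$.
\end{lemma}

\begin{proof}
The map $E=\partial h+h\partial-\id$ commutes with $\partial$, and kills $1$ and $[v,\varnothing]$. Call a symbol $[\lambda,I]$ \emph{capped} if $\max I=\max C(\lambda)$. Note that $h$ kills every capped symbol.

Suppose that $[\lambda,I]$ is not capped, and put
\[
q=\max C(\lambda),\quad \varepsilon=(-1)^{|I|+1},\quad
u=[\lambda,I\cup\{q\}],\quad y=[\lambda,I]-[T_q\lambda,I].
\]
By \eqref{eq:boundary}, $\partial u-\varepsilon y$ is a combination of capped symbols. Moreover $hy=\varepsilon u$, because $A_i(\lambda)=e_q+A_i(T_q\lambda)$ for $i\ne q$, while $A_q(\lambda)=\{0\}\sqcup(e_q+A_q(T_q\lambda))$. Hence $h\partial u=u$ and $hu=0$, so $Eu=0$.

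Every capped symbol other than $[v,\varnothing]$ arises as such a $u$, so $E$ kills all capped symbols. It follows that $\varepsilon Ey=E\partial u=\partial Eu=0$. Thus $E[\lambda,I]=E[T_q\lambda,I]$ whenever $[\lambda,I]$ is not capped, and $E=0$ by induction on $|\lambda|$.
\end{proof}

For a composable tuple $(\lambda_1,\dots,\lambda_n)$ and a set of colors $I=\{i_1<\dots<i_n\}$, let
\[
B_I=A_{i_1}(\lambda_1)+\dots+A_{i_n}(\lambda_n)\subseteq\N^k.
\]
The summands are segments in distinct coordinate directions, so each $m\in B_I$ has only one expression as such a sum. Also $m+e_I\le d(\lambda_1\cdots\lambda_n)$. We may therefore define a module map $\Box$ by $\Box(\mu)=[\mu,\varnothing]$ in degree $0$, and by
\begin{equation}\label{eq:box}
\Box(\lambda_1,\dots,\lambda_n,\mu)=\sum_{|I|=n}\ \sum_{m\in B_I}[T^m(\lambda_1\cdots\lambda_n),I]\cdot\mu
\end{equation}
in degree $n\ge1$. The next proof shows that $\Box$ obeys the classical recursion that builds a chain map from a contraction of its target; see \cite[Section~6]{BM} for an account of this method.

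\begin{prop}\label{prop:box}
$\Box$ is a chain map, and $\Box\triangledown=\id$.
\end{prop}

\begin{proof}
We first check that $h\Box=\Box\theta$, with $\theta$ as in \eqref{eq:theta}. This is clear in degree $-1$. For $x=(\lambda_1,\dots,\lambda_{n+1})\in\cP_n(v)$, the terms of $\Box x$ are the symbols $[\nu,I]$ with $\nu=T^m(\lambda_1\cdots\lambda_{n+1})$ and $m\in B_I$, where $B_\varnothing=\{0\}$. For $j>\max I$, the $j$th coordinate of $m$ is $d_j(\lambda_1)+\dots+d_j(\lambda_n)$, so $d_j(\nu)=d_j(\lambda_{n+1})$. Hence $A_i(\nu)=A_i(\lambda_{n+1})$ for all $i>\max I$. Substituting this into the definition of $h$ gives
\[
h\Box x=(-1)^{n+1}\Box(\lambda_1,\dots,\lambda_{n+1},v)=\Box\theta x.
\]

Now suppose that $\partial\Box=\Box\partial$ on $\cP_n$, as is trivially true for $n=-1$. For $x\in\cP_n(v)$, Lemma~\ref{lem:h} gives
\[
\partial\Box\theta x=\partial h\Box x=\Box x-h\Box\partial x=\Box(x-\theta\partial x)=\Box\partial\theta x.
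\]
The elements $\theta x$ generate the module $\cP_{n+1}$, so $\partial\Box=\Box\partial$ on $\cP_{n+1}$ as well.

Finally, for an edge $\alpha$, the set $A_i(\alpha)$ is $\{0\}$ if $\alpha$ has color $i$, and is empty otherwise. So $\Box$ kills every term of $\triangledown[\eta]$ except the one whose colors increase, and sends that term to $[\eta]$.
\end{proof}

\subsection{The induced maps and their naturality}

For $m+e_I\le d(\lambda)$, let $\lambda(m,m+e_I)$ denote the initial factor of $T^m\lambda$ of degree $e_I$, so that
\begin{equation}\label{eq:segment}
[T^m\lambda,I]=[\lambda(m,m+e_I)]\cdot T^{m+e_I}\lambda.
\end{equation}
Let $\varphi\colon\Lambda\to\Lambda'$ be a degree-preserving functor between $k$-graphs. Together with a module map $\psi\colon\cN\to\cN'\circ\varphi$, it acts on chains of either kind by $(x,a)\mapsto(\varphi(x),\psi(a))$, where $x$ is a cube or a tuple. Together with a module map $\psi\colon\cM'\circ\varphi\to\cM$, it acts on cochains by $f\mapsto\psi\circ f\circ\varphi$. Naturality below refers to these maps.

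\begin{thm}[Gillaspy--Wu]\label{thm:maps}
The isomorphisms of Theorem~\ref{thm:main} are natural. They are induced by the following natural, mutually inverse homotopy equivalences, which are the identity in degree $0$. Writing $\lambda=\lambda_1\cdots\lambda_n$, they are given on cochains by
\begin{align*}
(\triangledown^*f)(\eta)&=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\,f(\eta_1^\sigma,\dots,\eta_n^\sigma),\\
(\Box^*g)(\lambda_1,\dots,\lambda_n)&=\sum_{|I|=n}\ \sum_{m\in B_I}g\big(\lambda(m,m+e_I)\big)\cdot T^{m+e_I}\lambda,
\end{align*}
and on chains by
\begin{align*}
\triangledown_*(\eta,a)&=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\,\big((\eta_1^\sigma,\dots,\eta_n^\sigma),a\big),\\
\Box_*\big((\lambda_1,\dots,\lambda_n),a\big)&=\sum_{|I|=n}\ \sum_{m\in B_I}\big(\lambda(m,m+e_I),\,(T^{m+e_I}\lambda)\cdot a\big).
\end{align*}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:triangle} and~\ref{prop:box}, Lemma~\ref{lem:comparison} applies to $\triangledown$ and $\Box$. The displayed formulas result from applying $\Hom_\Lambda(-,\cM)$ and $-\otimes_\Lambda\cN$, using \eqref{eq:free} and \eqref{eq:segment}. They involve only degrees, products, factors of prescribed degree and the module actions. All of these are preserved by $\varphi$ and $\psi$, which proves naturality.
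\end{proof}

\begin{rmk}
To match the notation of \cite{GW}, put
\[
b=\sum_{l=1}^n\sum_{j>i_l}d_j(\lambda_l)e_j,\qquad
c=\sum_{l=1}^n\sum_{j\ge i_l}d_j(\lambda_l)e_j.
\]
Then $e_I+B_I=\{m\in\N^k: b+e_I\le m\le c\}$, so the formulas above coincide with theirs after the summation index is shifted by $e_I$.
\end{rmk}

\end{document}
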